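\documentclass[12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathscr{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\va}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{\textbf{A short proof of the Schauder estimates for linearized very fast
diffusion equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the global Schauder estimates of Jin, Tu, Xiong and Zheng
for linearized very fast diffusion equations in bounded domains. Near the boundary,
we compare the solution with its translates in time and in the tangential
directions. The only tools are the maximum principle, one power of the distance as
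a barrier, and the classical theory of uniformly parabolic equations.

\medskip
\noindent{\it Keywords}: Schauder estimates, degenerate parabolic equation,
finite differences.

\medskip
\noindent{\it MSC (2010)}: Primary 35B65; Secondary 35B50, 35K65.
\end{abstract}

\section{Introduction}

Fix $T>0$ and a smooth bounded domain $\Omega\subset\R^n$, $n\ge1$, and write
$d(x)=\operatorname{dist}(x,\pa\Omega)$. This paper concerns the problem
\begin{equation}\label{eq:main}
\begin{cases}
Lv:=v_t-\omega^\alpha(a^{ij}v_{ij}+b^iv_i)+cv=\omega^\beta f
   &\text{in }\Omega\times(0,T],\\
v=0&\text{on }\pa\Omega\times(0,T],\\
v(\cdot,0)=g_0&\text{in }\ol\Omega,
\end{cases}
\end{equation}
where repeated indices are summed. For a constant $\lambda\in(0,1]$, the weight
$\omega=\omega(x)$ and the symmetric matrix $a=(a^{ij}(x,t))$ satisfy
\begin{equation}\label{eq:structure}
\lambda d\le\omega\le\lambda^{-1}d,\qquad
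\|\omega\|_{C^3(\ol\Omega)}\le1,\qquad a\ge\lambda I.
\end{equation}

Such problems come from the very fast diffusion equation $u_t=\Delta(u^m/m)$,
$m<-1$, with infinite boundary values. The function $v=u^m$ vanishes on
$\pa\Omega$ and solves $v_t=v^\alpha\Delta v$ with $\alpha=1-1/m\in(1,2)$.
Linearizing at a solution comparable to $d$ produces the degeneracy in
\eqref{eq:main}. Jin--Tu--Xiong--Zheng developed a Schauder theory for
\eqref{eq:main} in \cite{JTXZ1}, and obtained the optimal regularity and the
long-time behavior for the nonlinear equation in \cite{JTXZ2}.

Our purpose is to give a simpler proof of the main theorem of \cite{JTXZ1}. A
classical solution of \eqref{eq:main} is one that lies in
$C^{2,1}_{x,t}(\Omega\times(0,T])\cap C(\ol\Omega\times[0,T])$, and
$C_0(\ol\Omega)$ is the space of continuous functions vanishing on $\pa\Omega$.
The spaces $\C^\gamma$ and $\C^{2+\gamma}_{\alpha,\beta}$ are recalled in
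Section~\ref{sec:spaces}.

\begin{thm}[{\cite[Theorem 1.1]{JTXZ1}}]\label{thm:main}
Let
\[
1<\alpha<2,\qquad \alpha-1<\beta\le\frac\alpha2,\qquad
0<\gamma<\gamma^*:=\frac{2-2\alpha+2\beta}{2-\alpha}.
\]
Suppose that \eqref{eq:structure} holds, that $a^{ij},b^i,c$ have norms at most
$\lambda^{-1}$ in $\C^\gamma(\Omega\times[0,T])$, and that
$f\in\C^\gamma(\Omega\times[0,T])$. Then \eqref{eq:main} has exactly one classical
solution $v$ for each $g_0\in C_0(\ol\Omega)$, and $v$ has the following properties.
\begin{enumerate}
\item[(i)] For every $t_0\in(0,T]$,
\[
\|v\|_{\C^{2+\gamma}_{\alpha,\beta}(\Omega\times[t_0,T])}
\le C_{T,t_0}\bigl(\|g_0\|_{L^\infty(\Omega)}
+\|f\|_{\C^\gamma(\Omega\times[0,T])}\bigr).
\]
The functions $\omega^{-\beta}v_t$ and $\omega^{\alpha-\beta}D^2v$ have H\"older
continuous extensions to the lateral boundary. With $\nu$ the inner unit normal
and $a^{\nu\nu}=a^{ij}\nu_i\nu_j$,
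\begin{equation}\label{eq:trace}
\omega^{-\beta}v_t=0,\qquad
\omega^{\alpha-\beta}D^2v=-\frac{f}{a^{\nu\nu}}\,\nu\otimes\nu
\qquad\text{on }\pa\Omega\times(0,T].
\end{equation}
\item[(ii)] If $g_0$ also belongs to $\C^{2+\gamma}_{\alpha,\beta}(\Omega)$ and
\begin{equation}\label{eq:compat}
\omega^{\alpha-\beta}a^{ij}D_{ij}g_0=-f\qquad\text{on }\pa\Omega\times\{0\},
\end{equation}
then $v\in\C^{2+\gamma}_{\alpha,\beta}(\ol\Omega\times[0,T])$ and
\[
\|v\|_{\C^{2+\gamma}_{\alpha,\beta}(\Omega\times[0,T])}
\le C_T\bigl(\|g_0\|_{\C^{2+\gamma}_{\alpha,\beta}(\Omega)}
+\|f\|_{\C^\gamma(\Omega\times[0,T])}\bigr).
\]
\end{enumerate}
Here $C_T$ depends only on $n,\alpha,\beta,\gamma,\lambda,T$ and
$\|\pa\Omega\|_{C^{2,(1-\alpha/2)\gamma}}$, and $C_{T,t_0}$ depends in addition
on $t_0$.
\end{thm}

We use throughout the exponents
\[
\kappa=2-\alpha,\qquad \sigma=\frac{\kappa\gamma}{2},\qquad
p=\kappa+\beta,\qquad \theta=\frac{1+\beta+\sigma}{2}.
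\]
The condition $\gamma<\gamma^*$ says that $\sigma<p-1$, and then
$\beta+\sigma<1-\alpha+2\beta\le1$. Hence
\begin{equation}\label{eq:exponents}
0<\sigma\le p-1,\qquad \beta+\sigma<\theta<1<p .
\end{equation}

\begin{rem}
The proof needs only $1<\alpha<2$ and \eqref{eq:exponents}, which force
$\gamma<1$. Theorem~\ref{thm:main} therefore remains true whenever
\[
\alpha-1<\beta<1,\qquad 0<\gamma\le\gamma^*,\qquad
\gamma<\frac{2-2\beta}{2-\alpha}.
\]
In particular, the endpoint $\gamma=\gamma^*$ is allowed when $\beta<\alpha/2$.
\end{rem}

At a flat boundary, the difficulty is that $v$ behaves like $Ax_n+Bx_n^p$, with
$A$ and $B$ varying from point to point, and the theorem requires an error of order
$p+\sigma>1$. The proof in \cite{JTXZ1} constructs this expansion. It obtains a
boundary Lipschitz bound by induction on exponents, proves a Bernstein-type
estimate for a regularized model equation, and transfers it to variable
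coefficients by an approximation lemma and an iteration. A further barrier treats
the initial time.

We do not construct the expansion, and we use no model equation. Consider instead
the difference between $v$ and a translate of $v$ in $(x',t)$, by $r$ in space or
by $r^\kappa$ in time. At a height $\rho\gg r$ the translation is relatively small,
which gains a factor $(r/\rho)^\kappa$. The barrier $x_n^\theta$ carries this bound
down to the height $r$ and gains another factor $(r/\rho)^\theta$. Since
$\kappa+\theta>p+\sigma$, the total gain exceeds what is required. The interior
Schauder estimate turns the bound for differences into a bound for $v_t$ and
$DD_{x'}v$, and the equation then gives $v_{nn}$. The same argument covers
positive times and the initial time.

H\"older spaces adapted to this kind of degeneracy go back to
Daskalopoulos--Hamilton \cite{DH} for $\alpha=1$ and Kim--Lee \cite{KL} for
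$\alpha<1$. Boundary regularity for related nondivergence equations was studied by
Kim--Lee--Yun \cite{KLY}, Lee--Yun \cite{LY} and Yun \cite{Yun}. The ingredients
of our argument also have precedents. Tangential differences are the basis of
Nirenberg's method of translations \cite{Nir}. Brandt \cite{Brandt} and Knerr
\cite{Knerr} proved interior Schauder estimates by applying the maximum principle
to finite differences, and Feehan--Pop \cite{FP} adapted Brandt's method to
tangential derivatives for boundary-degenerate elliptic equations. Power barriers
combined with rescaled interior estimates appear in \cite{JTXZ1,KLY} and in
Han--Xie \cite{HX}. The iteration that closes our estimate is of Campanato type;
see \cite[Chapter III]{Gia}. From \cite{JTXZ1} we take the function spaces and the
reduction of (ii) to zero initial data. What is new is the way these ingredients
are combined in Theorem~\ref{thm:half}. No result on degenerate equations is
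assumed.

Section~\ref{sec:spaces} defines the norms and states the classical results that we
use. Section~\ref{sec:barrier} proves existence and a boundary growth bound.
Section~\ref{sec:half} contains the main estimate, in the half-space.
Theorem~\ref{thm:main} follows by localization in Section~\ref{sec:domain}.

\section{Notation and function spaces}\label{sec:spaces}

We write $x=(x',x_n)$, $z=(x,t)$, $D'=D_{x'}$ and $H=\R^n_+\times[0,T]$. When
$n=1$, all terms involving $x'$ are absent. The letter $C$ denotes constants with
the dependence allowed in Theorem~\ref{thm:main}.

\subsection{The intrinsic distance and weighted H\"older spaces}

On $\Omega$, or on $\R^n_+$ with $d(x)=x_n$, set
\[
s(z,\bar z)=\frac{|x-\bar x|}
{d(x)^{\alpha/2}+d(\bar x)^{\alpha/2}+|x-\bar x|^{\alpha/2}}+|t-\bar t|^{1/2}.
\]
This is comparable to the intrinsic distance of \cite[Section 2.1]{JTXZ1}. The
norms are
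\begin{gather*}
[g]_{\C^\gamma}=\sup_{z\ne\bar z}\frac{|g(z)-g(\bar z)|}{s(z,\bar z)^\gamma},
\qquad \|g\|_{\C^\gamma}=\sup|g|+[g]_{\C^\gamma},\\
\|u\|_{\C^{2+\gamma}_{\alpha,\beta}}=\|u\|_{\C^\gamma}+\|Du\|_{\C^\gamma}
+\|d^{-\beta}u_t\|_{\C^\gamma}+\|d^{\alpha-\beta}D^2u\|_{\C^\gamma}.
\end{gather*}
Functions of $x$ alone are regarded as constant in time, and from now on we drop
the subscripts $\alpha,\beta$.

The space $\C^\gamma$ is an algebra. Since
$s\le|x-\bar x|^{\kappa/2}+|t-\bar t|^{1/2}$, its elements extend H\"older
continuously to the boundary. It contains the Lipschitz functions with bounded
support. Near $\pa\Omega$ we have $d\in C^2$ and
\[
\frac{\omega(x)}{d(x)}=\int_0^1D\omega\bigl(x-\eta\,d(x)Dd(x)\bigr)\cdot Dd(x)\,d\eta .
\]
Thus $\omega/d$ is Lipschitz in $\Omega$, and replacing $d$ by $\omega$ in the
definition of $\C^{2+\gamma}$ gives an equivalent norm.

For $g\in C^1(\Omega)$ we also have
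\begin{equation}\label{eq:gradtest}
|g|+d\,|Dg|\le Kd^\sigma\quad\Longrightarrow\quad\|g\|_{\C^\gamma}\le CK .
\end{equation}
Indeed, if $|x-\bar x|\le d(x)/2$, then
$|g(x)-g(\bar x)|\le CKd(x)^\sigma(|x-\bar x|/d(x))^\gamma\le CKs^\gamma$.
Otherwise $d(x),d(\bar x)\le3|x-\bar x|$, and
$|g(x)|+|g(\bar x)|\le CK|x-\bar x|^\sigma\le CKs^\gamma$.

\subsection{Local norms}

For $z=(x,t)\in H$ of height $r=x_n$, define the boxes
\begin{align*}
Q(z)&=\{\bar z\in H:\ |\bar x'-x'|<r,\ \ r/2<\bar x_n<2r,\ \
t-r^\kappa<\bar t\le t\},\\
Q^*(z)&=\{\bar z\in H:\ |\bar x'-x'|<2r,\ \ r/4<\bar x_n<4r,\ \
t-2r^\kappa<\bar t\le t\}.
\end{align*}
Let $[g]_z$ be the $\gamma$-H\"older seminorm of $g$ on $Q(z)$ with respect to the
scaled distance
\[
r^{-1}|x_1-x_2|+r^{-\kappa/2}|t_1-t_2|^{1/2},
\]
and put $|g|_z=\sup_{Q(z)}|g|+[g]_z$. Define $[g]^*_z$ and $|g|^*_z$ in the same
way on $Q^*(z)$, and set
\[
|u|_{2,z}=|u|_z+r|Du|_z+r^2|D^2u|_z+r^\kappa|u_t|_z .
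\]
The norms $|\cdot|_z$ and $|\cdot|^*_z$ are submultiplicative, and
$|x_n^q|_z^*\le C_qr^q$ for $q\in\R$. Moreover,
\begin{equation}\label{eq:local}
[g]^*_z\le Cr^\sigma[g]_{\C^\gamma},\qquad
|g|^*_z\le C\sup_{\bar z\in Q^*(z)}|g|_{\bar z}.
\end{equation}
The first inequality holds because the scaled distance is comparable to
$r^{-\kappa/2}s$ on $Q^*(z)$. The second holds because two points of $Q^*(z)$ at
small scaled distance both lie in $Q(\bar z)$, where $\bar z$ is the later of the
two.

The first inequality has a converse. It plays the role of
\cite[Lemma 2.2]{JTXZ1} and follows from the usual chain argument.

\begin{lem}\label{lem:patch}
If $[g]_z\le Kx_n^\sigma$ for every $z\in H$, then $[g]_{\C^\gamma(H)}\le CK$.
\end{lem}

\begin{proof}
For $\ell>0$, the points $z_j=z+2^{-j}\ell e_n$ have heights $r_j>2^{-j}\ell$, and
$z_{j+1}\in Q(z_j)$. Since $\sigma<\gamma$,
\[
|g(z_j)-g(z_{j+1})|\le Kr_j^\sigma(2^{-j}\ell/r_j)^\gamma\le K(2^{-j}\ell)^\sigma .
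\]
Summing over $j\ge0$ gives $|g(z+\ell e_n)-g(z)|\le CK\ell^\sigma$.

Now take $z\ne\bar z$ with $\bar t\le t$, and let
$\ell=2|x-\bar x|+|t-\bar t|^{1/\kappa}$. If $\ell<x_n$, then $\bar z\in Q(z)$, and
the hypothesis gives $|g(z)-g(\bar z)|\le CKs(z,\bar z)^\gamma$. If $\ell\ge x_n$,
then both heights are at most $2\ell$, so $\ell^{\kappa/2}\le Cs(z,\bar z)$. In this
case $\bar z+\ell e_n\in Q(z+\ell e_n)$. Passing from $z$ to $\bar z$ through these
two raised points, we get
$|g(z)-g(\bar z)|\le CK\ell^\sigma\le CKs(z,\bar z)^\gamma$.
\end{proof}

\subsection{Classical estimates and scaling}

Apart from the weak maximum principle, we quote only the following theorem.

\begin{thm}[{\cite[Chapters 3, 4]{Fri}, \cite[Chapter IV]{LSU}}]\label{thm:classical}
Let $G\subset\R^n$ be a bounded domain. Let $\mathcal L$ be a uniformly parabolic
operator in nondivergence form whose coefficients, together with a function $F$,
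lie in the usual H\"older space $C^{\gamma,\gamma/2}(\ol G\times[0,\tau])$.
\begin{enumerate}
\item[(a)] If $\pa G$ is $C^3$ and $g\in C_0(\ol G)$, then $\mathcal Lw=F$ has a
classical solution with initial value $g$ and zero lateral values.
\item[(b)] If $G'\Subset G$ and $0<\tau'\le\tau$, then every classical solution of
$\mathcal Lw=F$ satisfies
\[
\|w\|_{C^{2+\gamma,1+\gamma/2}(\ol{G'}\times[\tau',\tau])}
\le C\bigl(\|w\|_{L^\infty(G\times[0,\tau])}
+\|F\|_{C^{\gamma,\gamma/2}(\ol G\times[0,\tau])}\bigr).
\]
The constant depends only on $n,\gamma,G,G'$, the ellipticity constant, the norms of
the coefficients, and upper bounds for $\tau$ and $1/\tau'$. If $w(\cdot,0)=0$, the
estimate holds with $\tau'=0$ and no bound on $1/\tau'$ is needed.
\end{enumerate}
\end{thm}

Suppose that $u_t-x_n^\alpha(a^{ij}u_{ij}+b^iu_i)+cu=F$ in $Q^*(z)$, where
$r=x_n\le2$, the coefficients are bounded in $\C^\gamma$, and $a$ is uniformly
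elliptic. Rescaling space by $r$ and time by $r^\kappa$ makes the equation uniformly
parabolic, with uniformly H\"older coefficients by \eqref{eq:local}. Part (b) then
gives
\begin{equation}\label{eq:schauder}
|u|_{2,z}\le C\Bigl(\sup_{Q^*(z)}|u|+r^\kappa|F|^*_z\Bigr)
\qquad\text{if }t>2r^\kappa\text{ or }u(\cdot,0)=0 .
\end{equation}

\section{Existence and boundary growth}\label{sec:barrier}

In this section the hypotheses are those of Theorem~\ref{thm:main}. We compute
\[
L\omega^\theta=\theta(1-\theta)\omega^{\theta-\kappa}a^{ij}\omega_i\omega_j
-\theta\omega^{\theta+\alpha-1}(a^{ij}\omega_{ij}+b^i\omega_i)+c\,\omega^\theta .
\]
By \eqref{eq:structure}, $\omega\le1$ in $\Omega$ and $|D\omega|\ge\lambda/2$ near
$\pa\Omega$. Away from $\pa\Omega$, the factor $\omega^{-\kappa}$ is bounded. Hence
there is a constant $C_0$ such that
\begin{equation}\label{eq:barrier}
L\omega^\theta\ge C_0^{-1}\omega^{\theta-\kappa}-C_0\,\omega^\theta
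\qquad\text{in }\Omega\times(0,T].
\end{equation}
Note also that $\omega^{\theta-\kappa}\ge\omega^\beta$, because $\theta<p$.

\begin{thm}\label{thm:exist}
For each $g_0\in C_0(\ol\Omega)$, problem \eqref{eq:main} has a unique classical
solution $v$. It satisfies
\begin{align}
|v|&\le C\bigl(\|\omega^{-\theta}g_0\|_{L^\infty}+\|f\|_{L^\infty}\bigr)\,
\omega^\theta,\label{eq:growth0}\\
|v|&\le C\bigl(\|g_0\|_{L^\infty}+\|f\|_{L^\infty}\bigr)\,
t^{-\theta/\kappa}\omega^\theta.\label{eq:growth}
\end{align}
\end{thm}

\begin{proof}
The weak maximum principle applies to $L$, since $c$ is bounded. It gives
\begin{equation}\label{eq:sup}
|v|\le e^{t/\lambda}\bigl(\|g_0\|_{L^\infty}+t\|f\|_{L^\infty}\bigr),
\end{equation}
and hence uniqueness. By \eqref{eq:barrier},
$L(e^{C_0t}\omega^\theta)\ge C_0^{-1}\omega^\beta$, and \eqref{eq:growth0} follows
by comparison.

For \eqref{eq:growth}, let $q=\theta/\kappa$, $\Phi=t^{-q}\omega^\theta$ and
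$\mathcal D=\{\omega^\kappa<\va t\}$, with $\va=(2C_0(C_0T+q))^{-1}$. In
$\mathcal D$,
\[
L\Phi\ge t^{-q}\omega^\theta\Bigl(\frac{\omega^{-\kappa}}{C_0}-\frac{C_0T+q}{t}\Bigr)
\ge\frac{\omega^\beta}{2C_0T^q}.
\]
Outside $\mathcal D$ we have $\Phi\ge\va^q$, so there \eqref{eq:growth} follows from
\eqref{eq:sup}. The rest of the parabolic boundary of $\mathcal D$ lies in
$\pa\Omega\times[0,T]$, where $v=0$. Comparison in $\mathcal D$ completes the proof
of \eqref{eq:growth}.

For existence, suppose first that $g_0$ has compact support in $\Omega$. For small
$\va>0$, use Theorem~\ref{thm:classical}(a) to solve the problem in
$\Omega_\va=\{\omega>\va\}$ with zero lateral values, and extend the solution
$v_\va$ by zero. The proof of \eqref{eq:growth0} gives $|v_\va|\le K\omega^\theta$
with $K$ independent of $\va$. For $\va'<\va$ we thus have
$|v_\va-v_{\va'}|\le CK\va^\theta$ outside $\Omega_\va$, and then in $\Omega_\va$ by
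the maximum principle. So $v_\va$ converges uniformly, and by
Theorem~\ref{thm:classical}(b) the limit is a classical solution. A general $g_0$ is
a uniform limit of compactly supported continuous functions. The corresponding
solutions converge uniformly by \eqref{eq:sup}, again to a classical solution.
\end{proof}

\section{Schauder regularity in the half-space}\label{sec:half}

Let $P=\pa_t-x_n^\alpha a^{ij}D_{ij}$ in $H$, where $a$ is symmetric,
$a\ge\lambda I$ and $\|a^{ij}\|_{\C^\gamma(H)}\le\lambda^{-1}$. In this section the
constants $C$ depend only on $n,\alpha,\beta,\gamma$ and $\lambda$.

\begin{thm}\label{thm:half}
Let $u$ be a classical solution of $Pu=x_n^\beta f$ in $H$ that vanishes for $t=0$
and for $|x|\ge1$. Suppose that
\[
|u|\le Kx_n^\theta,\qquad\|f\|_{\C^\gamma(H)}\le K,\qquad
f=0\quad\text{on }\{x_n=0,\ t=0\}.
\]
Then $\|u\|_{\C^{2+\gamma}(H)}\le CK$, and
\begin{equation}\label{eq:flattrace}
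x_n^{-\beta}u_t=0,\qquad x_n^{\alpha-\beta}D^2u=-\frac f{a^{nn}}\,e_n\otimes e_n
\qquad\text{on }\{x_n=0\}.
\end{equation}
\end{thm}

\begin{proof}
We may take $K=1$. Only points $z$ of height $r\le2$ matter, since $u=0$ on $Q(z)$
for the others.

\medskip
\textbf{Step 1. The quantity to be estimated.}
By \eqref{eq:schauder},
\begin{equation}\label{eq:crude}
|u|_{2,z}\le C(r^\theta+r^p)\le Cr^\theta .
\end{equation}
Define
\[
N(z)=r^\kappa|u_t|_z+r|D'u|_z+r^2|DD'u|_z,\qquad
m(\rho)=\sup_{z\in H,\ x_n\le\rho}x_n^{-\theta}N(z).
\]
Then $m$ is nondecreasing, and $m\le C$ by \eqref{eq:crude}. Our aim is to prove
that $N(z)\le Cr^{p+\sigma}$.

Fix $\rho\in(0,1]$ and put $M=m(\rho)+\rho^{p-\theta}$. The only second derivative
missing from $N$ is given by the equation:
\begin{equation}\label{eq:unn}
a^{nn}x_n^{\alpha-\beta}u_{nn}=x_n^{-\beta}u_t-f
-\sum_{(i,j)\ne(n,n)}a^{ij}x_n^{\alpha-\beta}u_{ij}.
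\end{equation}
Multiplying by $x_n^p/a^{nn}$, we find
\begin{equation}\label{eq:hessian}
r^2|D^2u|_z\le C\bigl(N(z)+r^p\bigr)\le CMr^\theta\qquad\text{if }r=x_n\le\rho .
\end{equation}

\medskip
\textbf{Step 2. A barrier for differences.}
For $t\le0$ set $u=0$ and $a(x,t)=a(x,0)$. Let $\hat f=f$ for $t>0$ and $\hat f=0$
for $t\le0$. If $\pa_t$ is read as the left derivative, then $Pu=x_n^\beta\hat f$
at every point of $\R^n_+\times(-\infty,T]$.

Fix $r\in(0,\rho/4]$, and consider the shifts
\[
\xi=(h,0,\tau),\qquad h\in\R^{n-1},\quad|h|\le r,\quad0\le\tau\le3r^\kappa .
\]
Write $\Delta_\xi g=g-g(\cdot-\xi)$ and $w=\Delta_\xi u$. The shift does not change
$x_n$, so
\begin{equation}\label{eq:diff}
Pw=x_n^\beta\,\Delta_\xi\hat f+x_n^\alpha\,(\Delta_\xi a^{ij})\,u_{ij}(\cdot-\xi).
\end{equation}
In the strip $S=\{0<x_n\le\rho,\ t\le T\}$ we have
$|\Delta_\xi a|+|\Delta_\xi\hat f|\le C\rho^\sigma$. This follows from the
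$\C^\gamma$ bounds; when $t-\tau\le0<t$ we use
$|\Delta_\xi\hat f(z)|=|f(z)-f(x',0,0)|$. By \eqref{eq:hessian} and the inequality
$x_n^\beta\le\rho^{p-\theta}x_n^{\theta-\kappa}$,
\[
|Pw|\le C\rho^\sigma M\,x_n^{\theta-\kappa}\qquad\text{in }S.
\]
On $\{x_n=\rho\}$ we have $|D'u|\le m(\rho)\rho^{\theta-1}$ and
$|u_t|\le m(\rho)\rho^{\theta-\kappa}$. Since $\kappa<1$, this gives
\[
|w|\le4(r/\rho)^\kappa\,m(\rho)\,\rho^\theta\qquad\text{on }\{x_n=\rho\}.
\]
Moreover, $w$ vanishes for $x_n=0$, for $t\le0$ and for large $|x'|$. As
$Px_n^\theta\ge\theta(1-\theta)\lambda\,x_n^{\theta-\kappa}$, we conclude that
\begin{equation}\label{eq:wbound}
|w|\le CE\,x_n^\theta\quad\text{in }S,\qquad\text{where}\quad
E=(r/\rho)^\kappa m(\rho)+\rho^\sigma M .
\end{equation}
Indeed, for large $C$ the functions $\varphi=\pm w-CEx_n^\theta$ satisfy
$P\varphi<0$ in $S$, and a positive maximum could occur only where $0<x_n<\rho$. At
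such a point the left time derivative of $\varphi$ is nonnegative and
$D^2\varphi\le0$, so $P\varphi\ge0$, which is impossible.

\medskip
\textbf{Step 3. From differences to derivatives.}
Let $z=(x,t)\in H$ have height $r$, so that $Q^*(z)\subset S$. We claim that
\begin{equation}\label{eq:claim}
N(z)\le CE\,r^\theta .
\end{equation}
We shall use the inequality $r^\sigma(r^p+Mr^\theta)\le2Er^\theta$, which is clear
from the definitions of $M$ and $E$.

\emph{Case 1: $t\le3r^\kappa$.} For $\xi=(0,0,3r^\kappa)$ we have $w=u$ on $Q^*(z)$,
so $|u|\le CEr^\theta$ there. Also $|f|^*_z\le Cr^\sigma$, because $f(x',0,0)=0$.
Hence \eqref{eq:schauder} gives
$N(z)\le C|u|_{2,z}\le C(Er^\theta+r^{p+\sigma})\le CEr^\theta$.

\emph{Case 2: $t>3r^\kappa$.} Consider shifts with $\tau\le r^\kappa$. Both $Q^*(z)$
and $Q^*(z-\xi)$ then lie in $\{t>0\}$. The $\C^\gamma$ bounds, \eqref{eq:local} and
\eqref{eq:hessian} yield
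\[
|\Delta_\xi a|^*_z+|\Delta_\xi f|^*_z\le Cr^\sigma,\qquad
r^2|D^2u|^*_{z-\xi}\le CMr^\theta .
\]
So \eqref{eq:diff} gives $r^\kappa|Pw|^*_z\le Cr^\sigma(r^p+Mr^\theta)\le CEr^\theta$.
By \eqref{eq:schauder} and \eqref{eq:wbound},
\begin{equation}\label{eq:w2}
|\Delta_\xi u|_{2,z}\le CE\,r^\theta\qquad
\text{whenever }|h|\le r,\ \ 0\le\tau\le r^\kappa .
\end{equation}
Now let $\xi$ be $re_i$ with $i<n$, or $(0,0,r^\kappa)$. Let $\pa_\xi$ be the
derivative along $\xi$, that is, $rD_i$ or $r^\kappa\pa_t$. Since
$\Delta_\xi u=\int_0^1\pa_\xi u(\cdot-\eta\xi)\,d\eta$, we have
\begin{equation}\label{eq:identity}
\pa_\xi u=\Delta_\xi u+\int_0^1\pa_\xi\Delta_{\eta\xi}u\,d\eta
\qquad\text{on }Q(z).
\end{equation}
Taking the norm $|\cdot|_z$ and using \eqref{eq:w2} bounds the first two terms of
$N(z)$ by $CEr^\theta$. Applying $rD$ to \eqref{eq:identity} for $\xi=re_i$ bounds
the third. This proves \eqref{eq:claim}.

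\medskip
\textbf{Step 4. Iteration.}
Let $\mu=p+\sigma-\theta$. By \eqref{eq:exponents}, $0<\mu<\kappa$. Taking the
supremum in \eqref{eq:claim} over all points of height $r\le\delta\rho$, we obtain
\[
m(\delta\rho)\le C_1\bigl((\delta^\kappa+\rho^\sigma)\,m(\rho)+\rho^\mu\bigr)
\qquad\text{for }0<\delta\le\tfrac14,\quad0<\rho\le1,
\]
with $C_1$ independent of $\delta$ and $\rho$. Fix $\delta$ so small that
$4C_1\delta^\kappa\le\delta^\mu$. Let $\rho_k=\delta^{k+\kappa/\sigma}$ for $k\ge0$,
so that $\rho_k^\sigma\le\delta^\kappa$. The numbers $y_k=\rho_k^{-\mu}m(\rho_k)$
satisfy $y_0\le C$ and $y_{k+1}\le\frac12y_k+C_1\delta^{-\mu}$, so they are bounded.
As $m$ is bounded and nondecreasing, $m(\rho)\le C\rho^\mu$ for all $\rho$. In other
words,
\begin{equation}\label{eq:sharp}
N(z)\le Cr^{p+\sigma}.
\end{equation}

\medskip
\textbf{Step 5. Conclusion.}
By \eqref{eq:sharp} and \eqref{eq:crude},
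\[
|x_n^{-\beta}u_t|_z+|x_n^{\alpha-\beta}DD'u|_z+|u|_z\le Cr^\sigma .
\]
By Lemma~\ref{lem:patch}, these three functions are bounded in $\C^\gamma(H)$, and
they vanish on $\{x_n=0\}$. Identity \eqref{eq:unn} now gives the bound for
$x_n^{\alpha-\beta}u_{nn}$ and the traces \eqref{eq:flattrace}.

It remains to estimate $Du$. We know that $|D^2u|\le Cx_n^{p-2}$ and
$|u_t|\le Cx_n^{p-\kappa}$. The first bound controls the spatial increments of $Du$
on $Q(z)$. For two points of $Q(z)$ that differ only in time, by $\va^2r^\kappa$
with $0<\va\le1$, replace $u_i$ at each point by the difference quotient with step
$\va re_i$. This changes each value by at most $C\va r^{p-1}$, and the two quotients
differ by at most $C\va r^{p-1}$. Hence $[Du]_z\le Cr^{p-1}\le Cr^\sigma$, and
Lemma~\ref{lem:patch} bounds $[Du]_{\C^\gamma}$. Since $Du=0$ for $x_n\ge1$, this
also bounds $\sup|Du|$.
\end{proof}

\section{Degenerate equations on bounded domains}\label{sec:domain}

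\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Theorem~\ref{thm:exist} gives existence and uniqueness. We prove (i) and (ii)
together.

\medskip
\textbf{Step 1. Reduction.}
For (i), set $w=v$, $F=f$ and $K=\|g_0\|_{L^\infty}+\|f\|_{\C^\gamma}$. For (ii),
set $t_0=0$, $w=v-g_0$, $K=\|g_0\|_{\C^{2+\gamma}}+\|f\|_{\C^\gamma}$ and
\[
F=f+\omega^{\alpha-\beta}(a^{ij}D_{ij}g_0+b^iD_ig_0)-c\,\omega^{-\beta}g_0 .
\]
In the latter case $|g_0|\le CKd$ and $|Dg_0|\le CK$. Since
$\sigma<1-\beta<\alpha-\beta$, criterion \eqref{eq:gradtest} applies to
$\omega^{\alpha-\beta}$ and to $\omega^{-\beta}g_0$, and both functions vanish on
$\pa\Omega$. Thus $\|F\|_{\C^\gamma}\le CK$, and $F=0$ on $\pa\Omega\times\{0\}$ by
\eqref{eq:compat}.

In both cases $Lw=\omega^\beta F$, and \eqref{eq:growth} or \eqref{eq:growth0} gives
\begin{equation}\label{eq:wgrowth}
|w|\le CK\omega^\theta\qquad\text{for }t\ge t_0/4 .
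\end{equation}
It suffices to show that $\|w\|_{\C^{2+\gamma}(\Omega\times[t_0,T])}\le CK$ and,
in case (i), to verify \eqref{eq:trace}.

\medskip
\textbf{Step 2. Flattening and cutting off.}
Take a point of $\pa\Omega$ as the origin, with $\nu(0)=e_n$. Then
$\omega_n(0)\ge\lambda$. Hence $y=\Psi(x)=(x',\omega(x))$ is a $C^3$ diffeomorphism
from a relative neighborhood of $0$ in $\ol\Omega$ onto a closed half-ball
$\ol{B_R^+}$. The radius $R\le1$ and the bounds for $\Psi^{\pm1}$ depend only on
$n$, $\lambda$ and $\|\pa\Omega\|_{C^{2,\sigma}}$, and $\Psi$ changes $s$ by a
bounded factor. In the variables $y$, the function $\wt w=w\circ\Psi^{-1}$ solves
\[
\wt w_t-y_n^\alpha(\wt a^{kl}\wt w_{kl}+\wt b^k\wt w_k)+c\,\wt w=y_n^\beta F,
\]
where $\wt a^{kl}=a^{ij}\Psi^k_i\Psi^l_j$ and
$\wt b^k=a^{ij}\Psi^k_{ij}+b^i\Psi^k_i$. These coefficients are bounded in
$\C^\gamma$, because $D\Psi$ and $D^2\Psi$ are Lipschitz, and $\wt a$ is uniformly
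elliptic.

Let $\va\le R/20$ be small, with $2(2\va)^\kappa\le t_0/4$ in case (i). Choose a
smooth cutoff $\zeta(y,t)$, supported in $\{|y|<\va\}$, with $\zeta=1$ for
$|y|\le\va/2$ and $t\ge t_0$. In case (i) we also require $\zeta=0$ for
$t\le t_0/2$. If a box $Q(z)$ meets the support of $\zeta$, then its height $r$ is
less than $2\va$, and $Q^*(z)\subset B_R^+\times[t_0/4,T]$. In case (i) the time of
$z$ exceeds $2r^\kappa$, and in case (ii) we have $\wt w(\cdot,0)=0$. So
\eqref{eq:schauder} and \eqref{eq:wgrowth} give
\begin{equation}\label{eq:wlocal}
|\wt w|_{2,z}\le CKr^\theta .
\end{equation}

The function $u=\zeta\wt w$, extended by zero to $H$, satisfies
\[
u_t-y_n^\alpha\wt a^{kl}u_{kl}=y_n^\beta(\zeta F+\Gamma),
\]
where
\[
\Gamma=y_n^{-\beta}(\zeta_t-c\zeta)\wt w+y_n^{\alpha-\beta}
\bigl(\zeta\wt b^k\wt w_k-2\wt a^{kl}\zeta_k\wt w_l-\wt a^{kl}\zeta_{kl}\wt w\bigr).
\]
By \eqref{eq:wlocal} and \eqref{eq:exponents},
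\[
|\Gamma|_z\le CK\bigl(r^{\theta-\beta}+r^{\theta-\beta+\alpha-1}\bigr)
\le CKr^\sigma .
\]
Lemma~\ref{lem:patch} shows that $\|\Gamma\|_{\C^\gamma(H)}\le CK$, and clearly
$\Gamma=0$ on $\{y_n=0\}$. Therefore $\zeta F+\Gamma$ has norm at most $CK$ in
$\C^\gamma(H)$, and in both cases it vanishes on $\{y_n=0,\ t=0\}$.

Extend $\wt a$ to $H$ as $\chi\wt a+(1-\chi)I$, where $\chi\in C_c^\infty(B_R)$,
$0\le\chi\le1$ and $\chi=1$ on $B_\va$. This does not affect the equation for $u$.
Theorem~\ref{thm:half} now applies, with a smaller $\lambda$. It bounds $\wt w$ by
$CK$ in $\C^{2+\gamma}(B^+_{\va/2}\times[t_0,T])$, and on the flat boundary of this
set it gives
\[
y_n^{-\beta}\wt w_t=0,\qquad
y_n^{\alpha-\beta}D^2\wt w=-\frac F{\wt a^{nn}}\,e_n\otimes e_n .
\]

\medskip
\textbf{Step 3. Return to $\Omega$.}
We have $w_t=\wt w_t$, $w_i=\wt w_k\Psi^k_i$ and
\[
\omega^{\alpha-\beta}w_{ij}=y_n^{\alpha-\beta}\wt w_{kl}\Psi^k_i\Psi^l_j
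+\omega^{\alpha-\beta}\wt w_k\Psi^k_{ij}.
\]
By \eqref{eq:gradtest}, $\omega^{\alpha-\beta}\in\C^\gamma$. So the required bound
for $w$ holds within a fixed distance of each boundary point. On $\pa\Omega$ the last
term vanishes, and $\wt a^{nn}=a^{ij}\omega_i\omega_j$. Thus
\[
\omega^{-\beta}w_t=0,\qquad
\omega^{\alpha-\beta}D^2w=-\frac{F}{a^{ij}\omega_i\omega_j}\,D\omega\otimes D\omega
\qquad\text{on }\pa\Omega\times[t_0,T].
\]
Since $D\omega=|D\omega|\nu$ on $\pa\Omega$, and $t_0>0$ is arbitrary in case (i),
this proves \eqref{eq:trace}.

At a fixed positive distance from $\pa\Omega$, the operator $L$ is uniformly
parabolic. There the bound follows from Theorem~\ref{thm:classical}(b) and
\eqref{eq:wgrowth}, applied on balls of a fixed radius. Finally, two points of
$\Omega\times[t_0,T]$ either lie in a common boundary or interior patch, or satisfy
$s\ge1/C$. In the latter case the H\"older quotients are controlled by the supremum
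bounds. Hence $\|w\|_{\C^{2+\gamma}(\Omega\times[t_0,T])}\le CK$, which proves (i)
and (ii).
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{Brandt} A. Brandt, \emph{Interior Schauder estimates for parabolic
differential- (or difference-) equations via the maximum principle}, Israel J. Math.
\textbf{7} (1969), 254--262.

\bibitem{DH} P. Daskalopoulos and R. Hamilton, \emph{Regularity of the free boundary
for the porous medium equation}, J. Amer. Math. Soc. \textbf{11} (1998), 899--965.

\bibitem{FP} P. M. N. Feehan and C. Pop, \emph{Schauder a priori estimates and
regularity of solutions to boundary-degenerate elliptic linear second-order partial
differential equations}, arXiv:1210.6727.

\bibitem{Fri} A. Friedman, \emph{Partial Differential Equations of Parabolic Type},
Prentice-Hall, 1964.

\bibitem{Gia} M. Giaquinta, \emph{Multiple Integrals in the Calculus of Variations
and Nonlinear Elliptic Systems}, Princeton University Press, 1983.

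\bibitem{HX} Q. Han and J. Xie, \emph{Optimal boundary regularity for uniformly
degenerate elliptic equations}, arXiv:2411.16418.

\bibitem{JTXZ1} T. Jin, X. Tu, J. Xiong and Z. Zheng, \emph{Schauder estimates for
the linearized very fast diffusion equations in bounded domains}, arXiv:2608.28983.

\bibitem{JTXZ2} T. Jin, X. Tu, J. Xiong and Z. Zheng, \emph{Optimal regularity and
fine asymptotics for very fast diffusion equations in bounded domains},
arXiv:2608.28984.

\bibitem{KL} S. Kim and K.-A. Lee, \emph{Smooth solution for the porous medium
equation in a bounded domain}, J. Differential Equations \textbf{247} (2009),
1064--1095.

\bibitem{KLY} T. Kim, K.-A. Lee and H. Yun, \emph{Generalized Schauder theory and its
application to degenerate/singular parabolic equations}, arXiv:2304.08734.

\bibitem{Knerr} B. F. Knerr, \emph{Parabolic interior Schauder estimates by the
maximum principle}, Arch. Rational Mech. Anal. \textbf{75} (1980), 51--58.

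\bibitem{LSU} O. A. Lady\v{z}enskaja, V. A. Solonnikov and N. N. Ural'ceva,
\emph{Linear and Quasi-linear Equations of Parabolic Type}, American Mathematical
Society, 1968.

\bibitem{LY} K.-A. Lee and H. Yun, \emph{Boundary regularity for viscosity solutions
of fully nonlinear degenerate/singular parabolic equations}, arXiv:2305.14615.

\bibitem{Nir} L. Nirenberg, \emph{Remarks on strongly elliptic partial differential
equations}, Comm. Pure Appl. Math. \textbf{8} (1955), 649--675.

\bibitem{Yun} H. Yun, \emph{Optimal regularity for degenerate parabolic equations on
a flat boundary}, arXiv:2504.04824.

\end{thebibliography}

\end{document}
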